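\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A submartingale proof that\\ preferential relocations enhance survival}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertoin and Minchev proved that letting a killed Markov chain restart from randomly chosen points of its past cannot lower its persistence rate. They also proved that the rate increases strictly when the relocation law is non-degenerate and satisfies a tail condition. We give a short proof of their theorem by means of one explicit submartingale. It uses no ergodic theory, yields an explicit gain, and shows that the tail condition can be dropped. A companion supermartingale establishes the universal upper bound that these authors left as a question.

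\medskip\noindent
\textbf{Keywords:} Killed Markov chain, persistence rate, preferential relocation, submartingale, arithmetic and geometric means.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 60J10; 60G42; 60F10.
\end{abstract}

\section{Introduction}

Random walks that return from time to time to places they have already visited were used in \cite{BSS} to describe animal movement. They belong to the family of resetting processes reviewed in \cite{EMS}. Recently, Bertoin and Minchev \cite{BM} studied how such returns affect the chances of a walker that may be killed.

Their model is built from an irreducible and aperiodic sub-stochastic matrix $\sigma$ and a law $\tau$ on the nonnegative integers. Before each move, the walker samples a lag $T$ from $\tau$ and looks up where it was $T$ steps earlier. From there it either jumps or dies, as prescribed by $\sigma$. Without relocations, the probability of surviving $n$ steps is of order $r^n$, where $r$ is the spectral radius of $\sigma$.

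The central result of \cite{BM} is that relocations never make this exponential decay faster. They leave its rate unchanged when $T$ is deterministic. Otherwise they make it strictly slower, provided that the killing probability is not constant and the tail of $\tau$ is light enough. The proof passes through a Feynman--Kac formula for an auxiliary chain with complete connections. That chain is shown to be uniquely ergodic by the criteria of Doeblin--Fortet and of Johansson--\"Oberg--Pollicott, which is where the tail conditions enter. Breiman's law of large numbers and the full support of the invariant measure then give the strict inequality, and a truncation gives the weak one for general $\tau$.

We work directly with the killed chain. At every step, divide the value of the Perron--Frobenius eigenvector at the new position by its $\tau$-weighted \emph{geometric} mean over the past. The product of the first $n$ ratios telescopes, so it is $e^{o(n)}$ on every surviving path. On the other hand, the inequality between arithmetic and geometric means makes this product, divided by $r^n$, a submartingale. The weak inequality follows at once. For the strict one, it suffices to find a single step at which the two means may differ. No auxiliary chain, invariant measure or truncation is involved, and $\tau$ can be arbitrary.

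Section~\ref{sec:model} defines the model and records two elementary computations. The theorem of Bertoin and Minchev is stated and proved in Section~\ref{sec:PF} as Theorem~\ref{T:main}. Section~\ref{sec:disp} is a complement that plays no role in that proof. There we use the same product to answer the question at the end of \cite{BM}, and we recover their lower bound for dispersed relocation laws.

\section{Killed chains with relocations}\label{sec:model}

\subsection{The model and constant lags}

Let $S$ be a finite set and $\sigma$ an irreducible, aperiodic, sub-stochastic matrix on $S$. As in \cite{BM}, we assume throughout that $\sigma$ is not a multiple of a stochastic matrix. Functions on $S$ are column vectors, measures are row vectors, and $1_S$ is the constant function $1$. Let $\tau$ be any probability law on $\N=\{0,1,\ldots\}$.

The chain starts from a memory $\s=(s_0,s_1,\ldots)\in\bS=S^{\N}$, meaning that $X_{-i}=s_i$ for $i\geq0$. Let $T_1,T_2,\ldots$ be independent lags with law $\tau$. If the chain is alive at time $n$, then it moves to $X_{n+1}=t$ with probability $\sigma(X_{n-T_{n+1}},t)$, and it is sent for good to a cemetery with the remaining probability. We write $\zeta$ for the time of killing and $\F_n$ for the sigma-field generated by $(X_j)_{j\leq n}$. Thus
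\begin{equation}\label{E:kernel}
\P_{\s}(X_{n+1}=t\mid\F_n)=\sum_{i\geq0}\tau(i)\,\sigma(X_{n-i},t)
\qquad\text{on }\{\zeta>n\},\text{ for }t\in S.
\end{equation}
When the initial memory is random with law $\bnu$, we write $\P_{\bnu}$ instead of $\P_{\s}$.

As observed in \cite{BM}, while all the lags equal $d$, the trajectory consists of $d+1$ interlaced chains without relocations. We need this in the following form.

\begin{lemma}\label{L:lag}
Let $d\in\N$ and $\s\in\bS$.
\begin{enumerate}
\item If $m=k(d+1)$ with $k\geq1$, then for all $t_0,\ldots,t_d\in S$,
\[
\P_{\s}(\zeta>m,\ X_m=t_0,\ldots,X_{m-d}=t_d)\geq\tau(d)^m\prod_{i=0}^d\sigma^k(s_i,t_i).
\]
\item If $\tau(d)=1$, then $\P_{\s}(\zeta>n)=\prod_{i=0}^d\sigma^{n_i}1_S(s_i)$, where $n_i$ is the number of $j\in\{1,\ldots,n\}$ with $j\equiv-i$ modulo $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that the first $n$ lags equal $d$ and the first $n$ positions are $x_1,\ldots,x_n\in S$ is $\tau(d)^n\prod_{j=1}^n\sigma(x_{j-d-1},x_j)$, where $x_{-i}=s_i$. The factors with $j\equiv-i$ form the weight of a path of $n_i$ steps from $s_i$, and different residues involve different variables. Both claims follow by summing over the unspecified positions.
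\end{proof}

\subsection{A telescoping product}

Given a function $a:S\to(0,\infty)$, define on the event $\{\zeta>n\}$
\[
G_n=\prod_{i\geq0}a(X_{n-i})^{\tau(i)}
\qquad\text{and}\qquad
W_n=\prod_{j=1}^n\frac{a(X_j)}{G_{j-1}},
\]
and put $W_n=0$ on $\{\zeta\leq n\}$. Note that $W_0=1$ and $\min a\leq G_n\leq\max a$. By \eqref{E:kernel},
\begin{equation}\label{E:step}
\E_{\bnu}(W_{n+1}\mid\F_n)=\frac{W_n}{G_n}\sum_{i\geq0}\tau(i)\,\sigma a(X_{n-i})
\qquad\text{on }\{\zeta>n\}.
\end{equation}
Next set
\[
\kappa=\frac{\max a}{\min a}
\qquad\text{and}\qquad
\ell(n)=\sum_{i\geq0}\tau(i)\min(i+1,n).
\]
Then $\ell(n)\leq n$, and dominated convergence gives $\ell(n)=o(n)$ for every law $\tau$. The next lemma therefore says that $\E_{\bnu}(W_n)$ equals the survival probability up to a subexponential factor.

\begin{lemma}\label{L:tel}
On the event $\{\zeta>n\}$, we have $\kappa^{-\ell(n)}\leq W_n\leq\kappa^{\ell(n)}$.
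\end{lemma}

\begin{proof}
Since $\tau$ has total mass one,
\[
W_n=\prod_{i\geq0}\left(\frac{a(X_1)\cdots a(X_n)}{a(X_{-i})\cdots a(X_{n-1-i})}\right)^{\tau(i)}.
\]
After cancellation, the $i$-th fraction has $\min(i+1,n)$ factors in its numerator and as many in its denominator. The ratio of any two factors lies in $[1/\kappa,\kappa]$.
\end{proof}

\section{A submartingale from the Perron--Frobenius theorem}\label{sec:PF}

We use the Perron--Frobenius theorem for irreducible aperiodic matrices in the following form; see \cite[Chapter 1]{Seneta}. Some power of $\sigma$ has positive entries, the spectral radius $r$ of $\sigma$ is positive, and
\begin{equation}\label{E:PF}
h=\lim_{n\to\infty}r^{-n}\sigma^n1_S
\end{equation}
exists, is positive everywhere, and satisfies $\sigma h=rh$. Here $r\leq1$ because $\sigma$ is sub-stochastic, and $h$ is not constant because $\sigma/r$ is not stochastic.

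\begin{theorem}\label{T:main}
Let $\bnu$ be any probability measure on $\bS$.
\begin{enumerate}
\item For every law $\tau$,
\[
\liminf_{n\to\infty}\frac1n\log\P_{\bnu}(\zeta>n)\geq\log r.
\]
\item If $\tau$ is not a Dirac mass, then this inequality is strict.
\item If $\tau$ is a Dirac mass, then $r^{-n}\P_{\bnu}(\zeta>n)$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{theorem}

This is Theorem 4.1 of \cite{BM}, except that (ii) is proved there only when $\tau$ has a finite mean, or when $\sigma$ has positive entries and $\sum_{i\geq n}\tau(i)=o(n^{-1/2})$. A version of (i) for one particular $\bnu$ had been obtained earlier for branching processes with memory.\footnote{We rely on the account of that result in \cite{BM}. We believe the original to be \cite{Ber}, which we cite from memory.} The use of $h$ and the comparison of its two means are taken from \cite{BM}, where the comparison is integrated against an invariant measure. The argument for (iii) is also theirs. What is new is that the pathwise bound of Lemma~\ref{L:tel} takes the place of stationarity.

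\begin{proof}
Take $a=h$ in the definition of $W_n$, and put $M_n=r^{-n}W_n$. By Lemma~\ref{L:tel},
\begin{equation}\label{E:lower}
\P_{\bnu}(\zeta>n)\geq r^n\kappa^{-\ell(n)}\,\E_{\bnu}(M_n).
\end{equation}

(i) Since $\sigma h=rh$, identity \eqref{E:step} becomes, on $\{\zeta>n\}$,
\begin{equation}\label{E:sub}
\E_{\bnu}(M_{n+1}\mid\F_n)=M_n\frac{A_n}{G_n},
\qquad\text{where }A_n=\sum_{i\geq0}\tau(i)h(X_{n-i}).
\end{equation}
The arithmetic mean $A_n$ is at least the geometric mean $G_n$, so $M$ is a submartingale and $\E_{\bnu}(M_n)\geq1$. As $\ell(n)=o(n)$, the claim follows from \eqref{E:lower}.

(ii) Choose $c<d$ with $\beta=\min(\tau(c),\tau(d))>0$. Choose $k\geq1$ such that the smallest entry $\gamma$ of $\sigma^k$ is positive, and let $m=k(d+1)$. By Lemma~\ref{L:lag}(i), the event
\[
B=\{\zeta>m,\ h(X_{m-c})=\min h,\ h(X_{m-d})=\max h\}
\]
satisfies $\P_{\s}(B)\geq\beta^m\gamma^{d+1}$ for every $\s\in\bS$.

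On $B$, the means $A_m$ and $G_m$ give weight at least $\beta$ to each of $x=\min h$ and $y=\max h$. Moving weight $\beta$ from each of these values to $\sqrt{xy}$ preserves the geometric mean and lowers the arithmetic mean by $\beta(\sqrt y-\sqrt x)^2$. Hence $A_m-G_m\geq\beta(\sqrt y-\sqrt x)^2$ on $B$. On this event we also have $G_m\leq y$, and $M_m\geq\kappa^{-m}$ by Lemma~\ref{L:tel}. So \eqref{E:sub} gives, for every $\s\in\bS$,
\[
\E_{\s}(M_{m+1})\geq\E_{\s}(M_m)+\E_{\s}\left(M_m\frac{A_m-G_m}{G_m};\,B\right)\geq1+\delta,
\]
where $\delta=\beta^{m+1}\gamma^{d+1}\kappa^{-m}(1-\kappa^{-1/2})^2$. This is positive because $h$ is not constant.

Given $\F_n$ and survival up to time $n$, the chain starts afresh from the memory $(X_n,X_{n-1},\ldots)$, and $M_{n+m+1}/M_n$ is the variable $M_{m+1}$ of the restarted chain. Therefore $\E_{\bnu}(M_{n+m+1})\geq(1+\delta)\E_{\bnu}(M_n)$ for all $n$, whence $\E_{\bnu}(M_n)\geq(1+\delta)^{\lfloor n/(m+1)\rfloor}$. We conclude from \eqref{E:lower} that
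\[
\liminf_{n\to\infty}\frac1n\log\P_{\bnu}(\zeta>n)\geq\log r+\frac{\log(1+\delta)}{m+1}>\log r.
\]

(iii) Suppose $\tau(d)=1$. The integers $n_0,\ldots,n_d$ of Lemma~\ref{L:lag}(ii) add up to $n$, and each tends to infinity with $n$. By \eqref{E:PF}, $r^{-n}\P_{\s}(\zeta>n)$ converges to $h(s_0)\cdots h(s_d)>0$. Only $s_0,\ldots,s_d$ are involved, so the convergence is uniform in $\s$ and may be integrated against $\bnu$.
\end{proof}

\section{An upper bound and dispersed relocations}\label{sec:disp}

We now ask how large the gain can be. The spectral radius of the chain with relocations is
\[
\mathbf r(\tau)=\lim_{n\to\infty}\,\sup_{\s\in\bS}\P_{\s}(\zeta>n)^{1/n}.
\]
For $a:S\to(0,\infty)$, let $r_a$ be the spectral radius of the matrix $\sigma_a(s,t)=\sigma(s,t)a(t)$. By the Perron--Frobenius theorem, exactly one probability vector $\rho_a$ is a left eigenvector of $\sigma_a$; it has full support and eigenvalue $r_a$. Put
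\[
R=\sup\left\{r_a\exp(-\rho_a\log a):a\in(0,\infty)^S\right\}.
\]
Bertoin and Minchev ask for which $\sigma$ the bound $\mathbf r(\tau)\leq R$ holds for all $\tau$, say with exponential tails. We shall see that it always does, by replacing $h$ with the function provided by the next lemma. For a probability vector $p$ on $S$, write
\[
F(p)=\sum_{t:\,p(t)>0}p(t)\log\frac{p\sigma(t)}{p(t)}\in[-\infty,\infty).
\]

\begin{lemma}\label{L:opt}
The maximum of $F$ equals $\log R$. It is attained at some $p$ with full support, and the function $a(t)=p(t)/p\sigma(t)$ satisfies $\sigma a=1+\log(Ra)$.
\end{lemma}

\begin{proof}
The function $F$ is upper semicontinuous on the simplex and finite in its interior, so it attains a finite maximum at some $p$. If $p$ did not have full support, irreducibility would provide $t$ with $p(t)=0<p\sigma(t)$. As $x\to0+$, we would then have
\[
F((1-x)p+x\delta_t)=F(p)+x\log(1/x)+O(x),
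\]
contradicting maximality. So $p$ is an interior point, and the partial derivative $\partial F/\partial p(s)=\sigma a(s)-1-\log a(s)$ does not depend on $s$. Averaging with respect to $p$ and using $p\sigma a=1$ shows that its value is $F(p)$.

It remains to check that $F(p)=\log R$. For any positive function $b$, the equation $\rho_b\sigma(t)\,b(t)=r_b\rho_b(t)$ gives $F(\rho_b)=\log r_b-\rho_b\log b$. Thus $\log R=\sup_bF(\rho_b)\leq F(p)$. Equality holds because $p\sigma_a=p$, so that $p=\rho_a$.
\end{proof}

\begin{theorem}\label{T:upper}
The following bounds hold.
\begin{enumerate}
\item For every law $\tau$, we have $\mathbf r(\tau)\leq R$.
\item If the smallest entry $\eta$ of $\sigma$ is positive and $\max_i\tau(i)\leq\eps$, then $\mathbf r(\tau)\geq R\exp(-\sqrt\eps/\eta)$.
\end{enumerate}
\end{theorem}

Part (ii) is a quantitative form of \cite[Corollary 5.2]{BM}, again without a tail condition. Its proof is the usual change of measure for large deviation lower bounds. Together, the two parts show that for positive $\sigma$, the spectral radius $\mathbf r(\tau)$ converges to $R$ as $\max_i\tau(i)\to0$, as the simulations in \cite{BM} suggested.

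\begin{proof}
Let $p$ and $a$ be as in Lemma~\ref{L:opt}.

(i) For this function $a$, the sum in \eqref{E:step} equals $1+\log(RG_n)$, which is at most $RG_n$. So $R^{-n}W_n$ is a supermartingale, and Lemma~\ref{L:tel} yields $\P_{\s}(\zeta>n)\leq\kappa^{\ell(n)}R^n$ for every $\s\in\bS$.

(ii) Let $Y_1,Y_2,\ldots$ be independent with law $p$. Put $Y_{-i}=s_i$ for $i\geq0$, and $Z_j(t)=\sum_{i\geq0}\tau(i)\sigma(Y_{j-i},t)$. By \eqref{E:kernel} and Jensen's inequality,
\[
\log\P_{\s}(\zeta>n)=\log\E\prod_{j=0}^{n-1}\frac{Z_j(Y_{j+1})}{p(Y_{j+1})}
\geq\sum_{j=0}^{n-1}\sum_{t\in S}p(t)\,\E\log\frac{Z_j(t)}{p(t)}.
\]
The variables $\sigma(Y_{j-i},t)$ with $i<j$ are independent, lie in $[0,1]$, and have mean $p\sigma(t)$. Since $\sum_i\tau(i)^2\leq\eps$, bounding the variance of their weighted sum gives
\[
\E|Z_j(t)-p\sigma(t)|\leq\sqrt\eps+\sum_{i\geq j}\tau(i).
\]
Both $Z_j(t)$ and $p\sigma(t)$ lie in $[\eta,1]$, where the logarithm is $1/\eta$-Lipschitz. Summing over $j<n$, we obtain
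\[
\log\P_{\s}(\zeta>n)\geq nF(p)-\frac{n\sqrt\eps+\ell(n)}{\eta},
\]
and the claim follows because $F(p)=\log R$ and $\ell(n)=o(n)$.
\end{proof}

\end{document}
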